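\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\alip}{alip}

\title[Semicontinuity of capacity by inf-convolution]{A short proof of the semicontinuity of capacity under pointed intrinsic flat convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jauregui, Perales and Portegies proved that capacity is upper semicontinuous under pointed volume-preserving intrinsic flat convergence. We give a short proof in which the test functions come from one explicit inf-convolution. It uses no Sobolev theory on metric spaces and no patching of local extensions. We also prove their theorem on sublevel sets without its boundary mass hypothesis and without passing to a subsequence.
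\end{abstract}

\maketitle

\section{Introduction}

Let $N_i=(X_i,d_i,T_i)$ and $N=(X,d,T)$ be local integral current spaces of dimension $m\ge2$. In both theorems below we assume that $N_i\to N$ in the pointed volume-preserving intrinsic flat ($\VF$) sense, with base points $p_i\in X_i$ and $p$ in the completion $\ol X$. Definitions are recalled in Section~\ref{sec:def}.

\begin{theorem}\label{thm:balls}
For all $0<r<b$,
\begin{equation}\label{eq:rb}
\limsup_{i\to\infty}\capac_{N_i}(\ol B(p_i,r))\le\capac_N(\ol B(p,b)).
\end{equation}
If the closed ball $\ol B(p,r')$ of $X$ is compact and $0<r<r'$, then
\begin{equation}\label{eq:main}
\limsup_{i\to\infty}\capac_{N_i}(\ol B(p_i,r))\le\capac_N(\ol B(p,r)).
\end{equation}
\end{theorem}

Inequality \eqref{eq:main} is the main theorem of Jauregui, Perales and Portegies \cite[Theorem~1]{JPP}. Their companion theorem concerns a nonempty compact set $K\subset X$ with a \emph{defining function}. This is a $1$-Lipschitz $u:X\to\R$ with $K=\{u\le0\}$ such that, for every open $O\supset K$, there is $\beta\in(0,1]$ with $u\ge\beta\,d(\cdot,K)$ on $X\setminus O$.

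\begin{theorem}\label{thm:sub}
\textup{(i)} The spaces $\ol X_i$ and $\ol X$ embed isometrically in $Z=\ell^\infty$ so that $p_i\to p$ and $T_i\to T$ in the local flat topology.

\textup{(ii)} Fix any such embeddings into any complete metric space $Z$. Let $u$ be a defining function for a nonempty compact $K\subset X$, let $U(z)=\inf_{x\in X}\{u(x)+d(x,z)\}$ for $z\in Z$, and let $\alpha_i\to0$. Then
\[
\limsup_{i\to\infty}\capac_{N_i}\bigl(X_i\cap\{U\le\alpha_i\}\bigr)\le\capac_N(K).
\]
\end{theorem}

In \cite[\S3.2]{JPP} the embeddings and the inequality are obtained along a subsequence, assuming also that $\sup_i\|\partial T_i\|(B(p_i,R))<\infty$ for every $R$.

\subsection*{Previous proofs}
The task is to move a test function from $X$ to $X_i$ with almost no gain in energy. The proof in \cite{JPP} follows Portegies' work on eigenvalues \cite{Por}. Two lemmas of \cite{Por} cut $X$ into pieces on which $|df|$ is nearly equal to the Lipschitz constant of $f$. The function is extended to a neighbourhood of each piece and to a neighbourhood of $K$, and the extensions are patched and cut off. This takes five further lemmas and an energy estimate. The sublevel theorem also uses the Lang--Wenger compactness theorem and the uniqueness of pointed limits.

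I know of no other written proof, but one can be assembled from the theory of metric measure spaces. One identifies $|df|$ with the minimal relaxed gradient \cite[Theorem~5.2]{Por}, approximates that gradient by asymptotic Lipschitz constants \cite{AGS}, and extends to the ambient space preserving those constants \cite{DGP}. One then passes to the limit as in the $\Gamma$-$\limsup$ inequality of \cite{GMS}, and restores the constraint near $K$. On this route the work lies in the quoted theorems. Related approximation and relaxation results are in \cite{BES,APS}.

\subsection*{What is new}
We replace the decomposition and patching of the first proof, and the three quoted theorems of the second, by the formula
\begin{equation}\label{eq:Q}
Q(z)=\min_{w\in C}\bigl\{f(w)+\psi(d(w,z))\bigr\},
\qquad
\psi(t)=2L\int_0^t\min\{1,ks\}^{1/k}\,ds .
\end{equation}
Here $C$ is compact, $L$ is a Lipschitz constant of $f$, and $k$ is large. The penalty $\psi$ has $\psi'(0)=0$, yet it is almost homogeneous of degree one. As a result, the \emph{pointwise} slope of $f$ \emph{along $C$} controls the Lipschitz constant of $Q$ on small balls \emph{of the ambient space} (Lemma~\ref{lem:reg}). The whole proof of Theorem~\ref{thm:balls} is Section~\ref{sec:proof}. Section~\ref{sec:sub} proves the strengthened sublevel theorem.

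Several ideas are borrowed. Discarding a small set outside finitely many charts and using convergence of the mass measures come from \cite{Por}, and Lemma~\ref{lem:slope} is a variant of the description of $|df|$ given there. Bounding the slope of an inf-convolution through a minimiser is the usual Hopf--Lax estimate, as in \cite{AGS}. Convex penalties appear in \cite{DGP,DS}, where they depend on the point and on the behaviour of $f$ at infinitely many scales. Upper semicontinuity of the asymptotic Lipschitz constant is used as in \cite{GMS}.

\section{Definitions and standard facts}\label{sec:def}

A \emph{local integral current space} $N=(X,d,T)$ of dimension $m$ consists of a metric space $X$ and a locally integral $m$-current $T$ on $\ol X$ \cite{AK1,LW}, such that $X$ is the set where the mass measure $\mu=\|T\|$ has positive lower $m$-density. We write $\mu_i=\|T_i\|$, and $B$, $\ol B$ for open and closed balls. Isometric means distance-preserving. Isometric embeddings preserve mass measures, and we omit them from the notation.

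A function is \emph{admissible} for a closed bounded set $K\subset X$ if it is Lipschitz, has bounded support, and equals $1$ on a neighbourhood of $K$. As in \cite{JPP},
\[
E_N(f)=\int_X|df|^2\,d\mu,\qquad
\capac_N(K)=\gamma_m^{-1}\inf\{E_N(f): f\text{ admissible for }K\},
\]
where $\gamma_m>0$ is a normalising constant and $df$ is the tangential differential, recalled in (F2).

Let $T^R$ and $T_i^R$ be the restrictions of $T$ and $T_i$ to $B(p,R)$ and $B(p_i,R)$. Let $N^R$ and $N_i^R$ be the corresponding spaces; their underlying sets lie between the open and the closed ball. \emph{Pointed $\VF$ convergence} means that there are arbitrarily large radii $R$, which we call \emph{good}, with the following property. The spaces $N^R$ and $N_i^R$ (for large $i$) are precompact integral current spaces, and they embed isometrically in a complete metric space $Z_R$ so that
\begin{gather}
p_i\to p,\qquad T^R-T_i^R=P_i+\partial S_i,\qquad \M(P_i)+\M(S_i)\to0,\label{eq:flat}\\
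\mu_i(B(p_i,R))\to\mu(B(p,R)).\label{eq:vol}
\end{gather}
Here $P_i,S_i$ are integral currents and $\M$ is total mass. In a fixed space, $T_i\to T$ in the \emph{local flat topology} if for each closed bounded $A$ there are locally integral $S_i$ with $\|T-T_i-\partial S_i\|(A)+\|S_i\|(A)\to0$.

A \emph{chart} is a subset of $X$ that is a bi-Lipschitz image of a compact subset of $\R^m$. We use three foundational facts.

\begin{itemize}
\item[(F1)] \emph{Rectifiability} \cite[\S4]{AK1}, \cite{LW}. The space $X$ is separable. The measure $\mu$ is finite on bounded sets, vanishes on $\mathcal H^m$-null sets, and is concentrated on a countable union of pairwise disjoint charts.

\item[(F2)] \emph{The definition of $df$} \cite[Theorems 3.2, 3.5, 8.1]{AK2}. Embed $X$ isometrically in $\ell^\infty$. Let $f:X\to\R$ be Lipschitz and let $\phi:D\to X$ parametrise a chart. At almost every $t\in D$, the map $\phi$ has a weak$^*$ differential $W:\R^m\to\ell^\infty$, which is linear and satisfies
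\[
d(\phi(s),\phi(t))=\|W(s-t)\|+o(|s-t|)\qquad(D\ni s\to t).
\]
At almost every $t$ where $W$ is injective, the tangent space at $\phi(t)$ is $W(\R^m)$, and $df$ is the linear functional on it with
\[
f(\phi(s))-f(\phi(t))=df(W(s-t))+o(|s-t|).
\]
The number $|df|$ is its dual norm.

\item[(F3)] \emph{Lower semicontinuity of mass} \cite{AK1,LW}. Flat or local flat convergence $T_i\to T$ implies weak convergence. Weak convergence implies $\mu(V)\le\liminf_i\mu_i(V)$ for bounded open sets $V$.
\end{itemize}

The \emph{slope} and the \emph{asymptotic Lipschitz constant} of a function $f$ are
\[
\lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(y,x)},
\qquad
\alip f(x)=\inf_{\rho>0}\Lip\bigl(f|_{B(x,\rho)}\bigr).
\]
Both are computed in the domain of $f$ and are $0$ at isolated points. Directly from the definitions, $\lip f\le\alip f$ and $\alip f$ is upper semicontinuous.

\section{Proof of the main theorem}\label{sec:proof}

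\begin{lemma}\label{lem:slope}
If $f:X\to\R$ is Lipschitz and $C$ is a finite disjoint union of charts, then $|df|=\lip(f|_C)$ holds $\mu$-almost everywhere on $C$.
\end{lemma}

\begin{proof}
Disjoint compact sets are a positive distance apart, so we may assume $C=\phi(D)$ is one chart. Almost every $t\in D$ is a density point of $D$ at which (F2) applies. Every unit vector $v$ is then a limit of directions $(s-t)/|s-t|$ with $D\ni s\to t$. Since $\phi$ is bi-Lipschitz, the first expansion in (F2) shows that $W$ is injective. Dividing the second expansion by the first gives
\[
\lip(f|_C)(\phi(t))=\max_{|v|=1}\frac{|df(Wv)|}{\|Wv\|}=|df|(\phi(t)).
\]
The remaining $t$ have $\mathcal H^m$-null, hence $\mu$-null, image.
\end{proof}

By (F1), it follows that $|df|\le\lip f$ almost everywhere, that $|df|$ is unchanged when $N$ is restricted to a ball, and that $E_N(\theta\circ f)\le\Lip(\theta)^2E_N(f)$ for Lipschitz $\theta:\R\to\R$. In particular, admissible functions may be taken with values in $[0,1]$.

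\begin{lemma}\label{lem:reg}
Let $Z$ be a metric space, $C\subset Z$ a nonempty compact set, and $f:Z\to[0,\infty)$ an $L$-Lipschitz function, $L>0$. There are $2L$-Lipschitz functions $g_k$ on $Z$ such that $0\le g_k\le f$, $g_k\to f$ uniformly, and
\[
\limsup_{k\to\infty}\,\alip g_k(x)\le\lip(f|_C)(x)\qquad\text{for every }x\in C.
\]
\end{lemma}

\begin{proof}
Fix $k\ge1$, define $\psi$ and $Q$ by \eqref{eq:Q}, and put
\[
g_k=\min\{f,(Q-1/k)_+\}.
\]
The function $\psi$ is $C^1$, with $\psi'(0)=0$ and $0\le\psi'\le2L$. Moreover,
\begin{equation}\label{eq:psi}
\psi(t)\ge2L(t-1/k),\qquad t\psi'(t)\le(1+1/k)\,\psi(t).
\end{equation}
The second inequality follows by integrating $\psi'(\sigma t)\ge\sigma^{1/k}\psi'(t)$ over $\sigma\in[0,1]$.

Thus $Q$ and $g_k$ are $2L$-Lipschitz, and $0\le g_k\le f$. The first inequality in \eqref{eq:psi} gives $Q\ge f-2L/k$ on $Z$, so $g_k\to f$ uniformly. Taking $w=z$ in \eqref{eq:Q} gives $Q\le f$ on $C$. Hence $g_k=(Q-1/k)_+$ near $C$, and it suffices to bound $\alip Q$ on $C$.

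Let $x\in C$ with $\alip Q(x)>0$. Choose $y_n\ne z_n$, both tending to $x$, such that $(Q(y_n)-Q(z_n))/d(y_n,z_n)\to\alip Q(x)$. Let $w_n\in C$ be a minimiser for $Q(z_n)$. Along a subsequence $w_n\to w\in C$, and by continuity $w$ is a minimiser for $Q(x)$. Put $t=d(w,x)$. Since
\[
Q(y_n)-Q(z_n)\le\psi(d(w_n,y_n))-\psi(d(w_n,z_n)),
\]
the mean value theorem gives $\alip Q(x)\le\psi'(t)$. In particular $t>0$. Also
\[
\psi(t)=Q(x)-f(w)\le f(x)-f(w)\le Lt .
\]
The two inequalities \eqref{eq:psi} now give, respectively,
\[
0<d(w,x)\le\frac2k
\qquad\text{and}\qquad
\alip Q(x)\le\Bigl(1+\frac1k\Bigr)\frac{f(x)-f(w)}{d(x,w)} .
\]
As $w\in C$, letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop}
Let $N$, $N_i$ be local integral current spaces, isometrically embedded in a metric space $Z$, with $X\neq\emptyset$ and
\begin{equation}\label{eq:M}
\limsup_{i\to\infty}\mu_i(A)\le\mu(A)\qquad\text{for every closed bounded }A\subset Z.
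\end{equation}
Let $U:Z\to\R$ be Lipschitz with bounded sublevel sets, and let $a<b<c$. Let $f:X\to[0,1]$ be Lipschitz, with $f=1$ where $U\le b$ and $f=0$ where $U\ge c$. Then for every $\eps>0$ there is a Lipschitz $g:Z\to[0,1]$ with $g=1$ on $\{U\le a\}$, $g=0$ on $\{U\ge c+1\}$, and
\[
\limsup_{i\to\infty}E_{N_i}(g)\le E_N(f)+\eps .
\]
\end{proposition}

\begin{proof}
Let $\tilde f$ be any Lipschitz extension of $f$ to $Z$, and let $[\,\cdot\,]$ denote truncation to $[0,1]$. The function
\[
\max\Bigl\{\Bigl[\frac{b-U}{b-a}\Bigr],\ \min\bigl\{\tilde f,\,[c+1-U]\bigr\}\Bigr\}
\]
also extends $f$, and we call it $f$ from now on. It takes values in $[0,1]$, equals $1$ on $\{U\le a\}$, vanishes on $\{U\ge c+1\}$, and is $L$-Lipschitz for some $L>0$.

Let $A=\{U\le c+1\}$. By (F1) there is a nonempty finite disjoint union $C$ of charts of $X$ with $4L^2\mu(A\setminus C)<\eps$. Take $g_k$ from Lemma~\ref{lem:reg}. The function $h_k=(\alip g_k)^2$ is upper semicontinuous, is at most $4L^2$, and vanishes off $A$. So for $t>0$ the sets $\{h_k\ge t\}$ are closed subsets of $A$, and $\sup_i\mu_i(A)<\infty$ by \eqref{eq:M}. Lemma~\ref{lem:slope} on $N_i$, the reverse Fatou lemma and \eqref{eq:M} give
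\[
\limsup_{i\to\infty}E_{N_i}(g_k)
\le\limsup_{i\to\infty}\int_0^{4L^2}\mu_i\{h_k\ge t\}\,dt
\le\int h_k\,d\mu .
\]
The reverse Fatou lemma again, with Lemmas \ref{lem:reg} and \ref{lem:slope}, gives
\[
\limsup_{k\to\infty}\int h_k\,d\mu
\le\int_C\lip(f|_C)^2\,d\mu+4L^2\mu(A\setminus C)
<E_N(f)+\eps .
\]
Since $\delta_k=\sup|f-g_k|\to0$, the function $g=\min\{1,g_k/(1-\delta_k)\}$ has the required properties for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Let $\eps>0$ and let $f:X\to[0,1]$ be admissible for $\ol B(p,b)$. Choose $a\in(r,b)$, then $c>b$ with $f=0$ outside $B(p,c)$, and then a good radius $R>c+3$.

In $Z_R$ the mass measures of $N_i^R$ and $N^R$ live in one bounded open set $V$, and their total masses converge by \eqref{eq:vol}. Applying (F3) to $V\setminus A$ shows that they satisfy \eqref{eq:M}. Let $g$ be given by Proposition~\ref{prop} for these spaces and $U=d(p,\cdot)$.

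For large $i$ we have $d(p_i,p)<\min\{1,a-r\}$. The restriction of $g$ to $B(p_i,R)\subset X_i$ then equals $1$ near $\ol B(p_i,r)$ and vanishes outside $B(p_i,c+2)$. Its extension by zero to $X_i$ is Lipschitz, because $0\le g\le1$ and $R>c+3$, and has the same energy. Therefore
\[
\gamma_m\limsup_{i\to\infty}\capac_{N_i}(\ol B(p_i,r))\le E_N(f)+\eps .
\]
Taking the infimum over $f$ and $\eps$ proves \eqref{eq:rb}.

If $\ol B(p,r')$ is compact, the compact sets $\ol B(p,b)$, $r<b\le r'$, decrease to $\ol B(p,r)$ as $b\downarrow r$. So every open neighbourhood of $\ol B(p,r)$ contains one of them. Every function admissible for $\ol B(p,r)$ is thus admissible for some $\ol B(p,b)$ with $b>r$, and \eqref{eq:main} follows from \eqref{eq:rb}.
\end{proof}

\section{Sublevel sets}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}\,\textup{(ii)}]
We check the hypotheses of Proposition~\ref{prop}, taking all balls in $Z$. Given a closed bounded $A$, choose a good $R$ with $A\subset B(p,R-1)$. If $R-1<\rho<R$, then $B(p,\rho)\subset B(p_i,R)$ for large $i$. So \eqref{eq:vol} and (F3) give
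\[
\limsup_{i\to\infty}\mu_i(A)\le\mu(B(p,R))-\mu(B(p,\rho)\setminus A).
\]
Letting $\rho\uparrow R$ proves \eqref{eq:M}.

The function $U$ is a $1$-Lipschitz extension of $u$. Apply the defining property of $u$ to the open $1$-neighbourhood of $K$, on which $u$ is bounded. This gives $u\ge\beta\,d(\cdot,K)-M$ on $X$ for some $\beta\in(0,1]$ and $M<\infty$. By the triangle inequality, $U\ge\beta\,d(\cdot,K)-M$ on $Z$. So $U$ has bounded sublevel sets.

Let $f:X\to[0,1]$ be admissible for $K$, with $f=1$ on an open set $O\supset K$. As $K$ is compact, $d(\cdot,K)$ has a positive lower bound on $X\setminus O$, and hence so does $u$. Thus $f=1$ on $\{u\le b\}$ for some $b>0$. Also $f=0$ on $\{u\ge c\}$ for some $c>b$, since $f$ has bounded support. Proposition~\ref{prop} with $a=b/2$ gives a function $g$ whose restriction to $X_i$ is admissible for $X_i\cap\{U\le\alpha_i\}$ as soon as $\alpha_i<a$. Taking the infimum over $f$ and $\eps$ finishes the proof.
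\end{proof}

Part (i) is a gluing argument of the kind used in \cite[Theorem~4.2]{SW}; compare also \cite{Tak}.

\begin{proof}[Proof of Theorem~\ref{thm:sub}\,\textup{(i)}]
For large $i$, choose good radii $R_i\to\infty$ so slowly that, in a separate copy $Z_i$ of $Z_{R_i}$, \eqref{eq:flat} gives
\[
T^{R_i}-T_i^{R_i}=P_i+\partial S_i,\qquad d_{Z_i}(p_i,p)+\M(P_i)+\M(S_i)\to0 .
\]
Two metric spaces containing isometric copies of a nonempty complete space $H$ can be glued along $H$, with cross distances $\inf_{h\in H}\{d(y,h)+d(h,y')\}$. Both embed isometrically in the result. Glue $\ol X_i$ to $Z_i$ along the completion of $N_i^{R_i}$. Glue the resulting spaces, one after another, to $\ol X$ along the completions of the $N^{R_i}$. Attach the finitely many remaining $\ol X_i$ by identifying $p_i$ with $p$. The union $Y$ contains $\ol X$ and all the $\ol X_i$ and $Z_i$ isometrically.

Let $(x_n)$ be dense in $\ol X\cup\bigcup_i\ol X_i$. The map $y\mapsto(d(y,x_n)-d(p,x_n))_n$ from $Y$ to $\ell^\infty$ is isometric on that set. It is $1$-Lipschitz on $Y$, so it does not increase the masses of $P_i$ and $S_i$. After pushing forward, we have $p_i\to p$ and
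\[
T-T_i-\partial S_i=P_i+(T-T^{R_i})-(T_i-T_i^{R_i})
\]
in $\ell^\infty$. On any fixed bounded set the last two terms have no mass for large $i$. Since $\M(P_i)+\M(S_i)\to0$, this is local flat convergence.
\end{proof}

\begin{remarks}
(1) If $X$ is a length space and $\ol B(p,r)$ is compact, every neighbourhood of this ball again contains some $\ol B(p,b)$ with $b>r$. So \eqref{eq:rb} also gives the endpoint case $r=r'$ noted in \cite{JPP} for length spaces.

(2) The proof of Theorem~\ref{thm:sub}(ii) uses convergence only through \eqref{eq:M}. By (F3), this holds whenever $T_i\to T$ weakly and every ball lies in a bounded open $V$ with $\mu_i(V)\to\mu(V)$. This recovers the capacity inequality in the auxiliary extrinsic theorem of \cite[\S3.2]{JPP}.

(3) The exponent $2$ plays no role. The same proofs apply to the capacity defined by $\int|df|^q\,d\mu$ for any $1\le q<\infty$.
\end{remarks}

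\end{document}
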